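\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{bthm}{Theorem}
\newtheorem{bcor}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{notn}[lemma]{Notation and conventions}
\newtheorem{rem}[lemma]{Remark}
\def\RR{{\mathbb R}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\B{\mathbf{B}}
\def\O{{\mathcal O}}
\def\F{{\mathcal F}}
\def\G{{\mathcal G}}
\def\I{{\mathcal I}}
\def\J{{\mathcal J}}
\def\K{{\mathcal K}}
\def\T{{\mathcal T}}
\def\Null{\operatorname{Null}}
\def\Pic{\operatorname{Pic}}
\def\Spec{\operatorname{Spec}}
\def\Supp{\operatorname{Supp}}
\def\Bs{\operatorname{Bs}}
\def\vol{\operatorname{vol}}

\begin{document}

\title{Nakamaye's theorem on proper algebraic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the augmented base locus of a nef real line bundle equals its null locus on every algebraic space proper over a scheme. Projectivity is not needed, and there is no condition on the singularities or on the base. Over a field we extend the description to bundles that are not nef, using the intersection numbers of their nef parts. On a projective scheme, the ordinary intersection number still vanishes on every component of the augmented base locus that avoids the restricted base locus.
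\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a projective scheme over a field and let $D$ be a real line bundle on $X$, that is, an element of $\Pic(X)\otimes\RR$. Write $\B$ for the stable base locus of a rational class. The augmented base locus of $D$ is
\[ \B_+(D)=\bigcap_H \B(D-H), \]
with $H$ ranging over the ample real line bundles for which $D-H$ is rational. When $D$ is nef, its null locus $\Null(D)$ is the union of the subvarieties $V$ of dimension $d\geq 1$ with $D^d\cdot V=0$. Nakamaye \cite{n} proved that
\begin{equation}\label{nak}
\B_+(D)=\Null(D)
\end{equation}
for big and nef $\QQ$-divisors on smooth complex varieties.

Cacciola and Lopez \cite[Thm.~1]{cl} extended \eqref{nak} to normal complex varieties whose non-lc locus has dimension at most one, and Cascini, McKernan and Musta\c{t}\u{a} \cite{cmm} proved it in positive characteristic. Birkar \cite[Thm.~1.3]{bir} then proved it for nef $\RR$-divisors on all projective schemes over a field. After work of Stigant \cite{sti}, Ushiro \cite{ush} obtained it for nef line bundles and projective morphisms of Noetherian schemes.

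All these results assume projectivity. Moduli spaces and contractions, however, are usually constructed as proper algebraic spaces, often non-normal ones, and their projectivity is something one would like to deduce from intersection numbers. Without projectivity, the case of an empty null locus over a field is the Nakai--Moishezon criterion of Koll\'ar \cite{ko} and Fujino--Miyamoto \cite{fm}. Over $\mathbb C$, Li, Wang and Xu \cite[\S 6]{lwx} proved a form of \eqref{nak} for line bundles on normal algebraic spaces, and \cite[\S 5]{bbt} contains a related ampleness criterion for non-normal spaces. There are also analytic versions, due to Collins and Tosatti \cite{ct} for manifolds; see \cite[\S 4]{hlx} and \cite{vu} for singular spaces.

In this article we prove \eqref{nak} for all proper algebraic spaces over all base schemes. To state it we use a definition of $\B_+$ that does not refer to an ample class. It agrees with the one above in the projective case (Lemma \ref{cone}).

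\begin{defn}\label{amp}
Let $S$ be a scheme, let $f:X\to S$ be a proper morphism from an algebraic space and let $x\in X$. A line bundle $L$ on $X$ is {\bf ample at} $x$ if, over some affine neighborhood of $f(x)$, a positive multiple of $L$ has a section $\sigma$ whose non-vanishing locus $X_\sigma$ is an affine scheme containing $x$. A real line bundle $D$ is ample at $x$ if it is a non-empty combination, with positive coefficients, of line bundles ample at $x$. The {\bf augmented base locus} $\B_+(D)$ is the closed set of points at which $D$ is not ample.
\end{defn}

\begin{bthm}\label{main}
Let $X$ be an algebraic space proper over a scheme $S$ and let $D$ be a real line bundle on $X$. Let $s\in S$ be a point such that the restriction $D_s$ of $D$ to the fiber $X_s$ is nef. Then
\[ \B_+(D)\cap X_s=\Null(D_s). \]
\end{bthm}

The base need not be Noetherian and the morphism need not be flat or of finite presentation. Nothing is assumed about the other fibers. The theorem has the following consequences.

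\begin{bcor}\label{fam}
Let $X$ be an algebraic space proper over a scheme $S$ and let $D$ be a real line bundle that is nef on every fiber. Then $\bigcup_{s\in S}\Null(D_s)$ is closed. Its complement is a scheme, quasi-projective over $S$ if $S$ is affine and Noetherian. Moreover, the formation of $\B_+(D)$ commutes with arbitrary base change.
\end{bcor}

\begin{bcor}\label{proj}
Let $X$ be a proper algebraic space over a field. The points lying outside the null locus of at least one nef real line bundle form a quasi-projective open subscheme. In particular, $X$ is projective if and only if no point lies in all of these null loci.
\end{bcor}

If $D$ is not nef, the numbers $D^d\cdot V$ no longer describe $\B_+(D)$ (Remark \ref{ex}). We replace them as follows.

\begin{defn}\label{part}
Let $X$ be a proper algebraic space over a field, $D$ a real line bundle on $X$ and $V\subseteq X$ a subvariety of dimension $d\geq1$. Let $\mu:X'\to X$ be the blow-up of a coherent ideal whose zero set does not contain $V$, and let $V'$ be the strict transform of $V$. A {\bf part of $D$ along $V$} is a real line bundle $P=\mu^*D-N$ on such an $X'$, where $N$ is a non-negative real combination of effective Cartier divisors not containing $V'$. We set
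\[ \|D^d\cdot V\|=\sup\{P^d\cdot V' : P \text{ is a nef part of $D$ along $V$}\}, \]
and $\|D^d\cdot V\|=0$ if there is no nef part.
\end{defn}

This is a variant of the asymptotic intersection number of \cite[\S 2]{elmnp}, with nef classes in place of free or ample ones. If $D$ is nef it equals $D^d\cdot V$, because then $P^d\cdot V'\leq(P+N)^d\cdot V'$ for every nef part. For projective $X$ we also use the restricted base locus $\B_-(D)=\bigcup_H\B(D+H)$, where $H$ is ample and $D+H$ is rational.

\begin{bthm}\label{main2}
Let $X$ be a proper algebraic space over a field and let $D$ be any real line bundle on $X$.
\begin{itemize}
\item[(i)] Every irreducible component $V$ of $\B_+(D)$ has dimension $d\geq1$ and satisfies $\|D^d\cdot V\|=0$. Moreover
\[ \B_+(D)=\bigcup_{V:\ \|D^{\dim V}\cdot V\|=0}V. \]
\item[(ii)] Suppose that $X$ is projective and let $V$ be an irreducible component of $\B_+(D)$, of dimension $d$. Then $P^d\cdot V'=0$ for every part $P$ of $D$ along $V$ such that $V'\cap\B_-(P)=\emptyset$. In particular, if $V\cap\B_-(D)=\emptyset$, then $D^d\cdot V=0$.
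\end{itemize}
\end{bthm}

If a line bundle $L$ has positive restricted volume on $V$, then some $|mL|$ is generically finite on $V$ \cite[\S 2]{bcl}, so $\|L^d\cdot V\|>0$. Thus (i) contains both Birkar's equality \eqref{nak} and the descriptions of $\B_+$ by restricted volumes in \cite[Thm.~C]{elmnp} and \cite[Thm.~B]{bcl}; compare also \cite{lop}. Part (ii) says that in Birkar's theorem nefness is needed only near the component under consideration.

Theorem \ref{main2} falls short of the strongest statement one would want for non-nef classes. On a smooth complex projective variety, $\vol_{X|V}(D+tA)\to0$ as $t\to0^+$, for $A$ ample and every component $V$ of $\B_+(D)$ \cite[Thm.~5.7]{elmnp}. For arbitrary singularities, (ii) gives this when $V$ avoids $\B_-(D)$, since then $\vol_{X|V}(D+tA)\leq(D+tA)^d\cdot V$. We do not prove it for the other components.

The proof of Theorem \ref{main} builds on Birkar's combination of Fujita vanishing with Noetherian induction, which has its roots in \cite{keel} and \cite{cmm}. We run the induction over coherent sheaves instead of subschemes. Each step then involves a single subvariety, so that vanishing can be imported from a Chow cover of it. Theorem \ref{main2}(ii) uses an algebraic counterpart of the gluing argument of \cite{ct}.

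\section{Ampleness at a point}\label{basic}

\begin{notn}
Line bundles are written additively. A {\bf subvariety} is an integral closed subspace. A coherent sheaf is {\bf generated at} $x$ if its global sections generate it near $x$.

By Chow's lemma \cite[IV.3.1]{kn}, an integral algebraic space proper over a Noetherian ring receives a birational morphism from an integral projective scheme. We call this a {\bf Chow cover}. Intersection numbers on proper algebraic spaces over a field are defined by Euler characteristics, and nef means of non-negative degree on all curves. Pulling back to Chow covers shows that products of nef classes are non-negative on subvarieties, and that nefness is invariant under field extension. On a projective variety of dimension $d$ over any field, a nef real class $D$ is big if and only if $D^d>0$ \cite[Thm.~1.5]{bir}.

When finitely many real line bundles are under discussion, we fix line bundles $L_1,\dots,L_r$ and an expression of each as a real combination of the $L_i$. Their linear combinations inherit such expressions. A {\bf rounding} of $\sum a_iL_i$ is a line bundle $\sum n_iL_i$ with $n_i\in\ZZ$ and $|n_i-a_i|\leq1$. Every class is a convex combination of its roundings.

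In the rest of this section, $S$ is affine and Noetherian and $X$ is an algebraic space proper over $S$. Nef means nef on every fiber.
\end{notn}

Let $\sigma$ be a section of a line bundle $L$ and let $\F$ be coherent. Every section of $\F$ over $X_\sigma$ extends, after multiplication by $\sigma^k$ with $k\gg0$, to a section of $\F\otimes kL$ on $X$. We use three consequences of this. First, in Definition \ref{amp} there is no need to shrink $S$. Second, at the cost of taking a further multiple, the affine set $X_\sigma$ can be chosen inside any given neighborhood of $x$. Third, if $X_\sigma$ is affine, then $\F\otimes kL$ is generated on $X_\sigma$ for $k\gg0$.

\begin{lemma}\label{cone}
Let $x\in X$ and let $C_x$ be the convex cone of real line bundles that are ample at $x$.
\begin{itemize}
\item[(i)] $C_x$ meets each finite-dimensional subspace in an open set. It is stable under adding non-negative multiples of line bundles generated at $x$. A line bundle whose class lies in $C_x$ is ample at $x$.
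\item[(ii)] For every $D$, the space $X\setminus\B_+(D)$ is a quasi-projective $S$-scheme.
\item[(iii)] If $X$ is projective over a field, then $\B_+(D)$ is the usual augmented base locus. In particular there are an integer $q>0$ and a line bundle $M$ with $qD-M$ ample and $\Bs|M|=\B_+(D)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\sigma\in H^0(X,L)$ with $X_\sigma\ni x$ affine. If $\tau$ is a section of a line bundle $N$ and $\tau(x)\neq0$, then $X_{\sigma\tau}$ is affine and contains $x$. Hence $L+kN$ is ample at $x$ for all $k\geq0$, which gives the second assertion. For any line bundle $M$, the bundles $kL\pm M$ are generated at $x$ for $k\gg0$. Therefore $(k+1)L\pm M\in C_x$, which gives openness. Finally, sums of line bundles ample at $x$ are ample at $x$, and a rational linear system with a positive real solution has a positive rational one. This gives the third assertion.

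(ii) Write $D=\sum a_iL_i$ and $U=X\setminus\B_+(D)$. For $x\in U$, choose by (i) a rational simplex in $\RR^r$ that contains $(a_i)$ in its interior and whose vertices are ample at $x$. All classes in this simplex are ample on a common neighborhood of $x$. Since $U$ is quasi-compact, some line bundle $L$ is ample at all points of $U$. Then $U$ is covered by affine sets $X_\sigma\subseteq U$, with $\sigma$ a section of a multiple of $L$. So $U$ is a scheme and $L|_U$ is ample.

(iii) Let $A$ be very ample. If $L$ is ample at $x$, then $kL-A$ is generated at $x$ for some $k>0$. The converse follows from (i), as $A\in C_x$. Thus the two definitions agree on rational classes. They agree on real classes because open convex subsets of $\RR^r$ are determined by their rational points. The last assertion is standard; see \cite[\S 1]{elmnp} and \cite[\S 3]{bir}.
\end{proof}

In the next two lemmas, $\pi:Y\to X$ is a proper morphism, representable by schemes, which is an isomorphism over an open subspace $U$. We denote by $\I$ the ideal of $X\setminus U$.

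\begin{lemma}\label{cond}
Let $\F$ and $\F'$ be coherent sheaves on $X$ and $Y$, and let $\alpha:\F\to\pi_*\F'$ be an isomorphism on $U$. For $n\gg0$, every coherent subsheaf of $\pi_*(\I^n\F')$ is the isomorphic image under $\alpha$ of a coherent subsheaf of $\I\F$.
\end{lemma}

\begin{proof}
Some power $\I^c$ kills the kernel and the cokernel of $\alpha$. By Artin--Rees, $\alpha$ is injective on $\I^a\F$ for some $a\geq1$. The module $\bigoplus_n\pi_*(\I^n\F')$ is of finite type over $\bigoplus_n\I^n$, by \cite[III, 3.3.2]{ega} applied on an affine \'etale cover of $X$. Hence, for $n\gg0$,
\[ \pi_*(\I^n\F')\subseteq\I^{a+c}\pi_*\F'\subseteq\alpha(\I^a\F). \qedhere \]
\end{proof}

\begin{lemma}\label{desc}
A real line bundle $D$ is ample at a point $x\in U$ if and only if $\pi^*D$ is ample at $\pi^{-1}(x)$.
\end{lemma}

\begin{proof}
By Lemma \ref{cone}(i) we may assume that $D$ is a line bundle $L$. If $x\in X_\sigma\subseteq U$ with $X_\sigma$ affine, we pull back $\sigma$. Conversely, after replacing $L$ by a multiple, let $\sigma\in H^0(Y,\pi^*L)$ be such that $Y_\sigma\subseteq\pi^{-1}(U)$ is affine and contains $\pi^{-1}(x)$. Given $n$, some power $\sigma^k$ is a section of $\I^n\O_Y\otimes\pi^*(kL)$. By Lemma \ref{cond}, for $n$ large it is the pull-back of a section $\sigma'$ of $\I\otimes kL$. Then $X_{\sigma'}\cong Y_\sigma$.
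\end{proof}

The following criterion produces affine neighborhoods without assuming that $X$ is a scheme near $x$.

\begin{lemma}\label{crit}
Suppose that for every coherent sheaf $\F$ there is a line bundle $L$ such that $\F\otimes L$ is generated at $x$. Then there is a coherent ideal $\K$ with the following property: every line bundle $L'$ such that $\K\otimes L'$ is generated at $x$ is ample at $x$.
\end{lemma}

\begin{proof}
There is a finite surjective morphism $\nu:Z\to X$ from a scheme \cite[Thm.~16.6]{lmb}. Let $z_1,\dots,z_l$ be the points over $x$, and let $\J_i$ be the ideal of the complement of an affine neighborhood of $z_i$. Choose $L$ so that $\nu_*(\bigoplus\J_i)\otimes L$ is generated at $x$. The maps $\nu^*\nu_*\J_i\to\J_i$ are surjective, so $\J_i\otimes\nu^*L$ has a section $\sigma_i$ not vanishing at $z_i$. The sets $Z_{\sigma_i}$ are affine, hence $\nu^*L$ is ample on their union. It follows that the $z_i$ lie in a single affine open subset $Z'$ \cite[II, 4.5.4]{ega}.

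Let $\K$ be the ideal of $\nu(Z\setminus Z')$, a closed set not containing $x$. If $\K\otimes L'$ is generated at $x$, it has a section $\sigma$ with $x\in X_\sigma$, and $\nu^{-1}(X_\sigma)=Z'_{\nu^*\sigma}$ is affine. By Chevalley's theorem \cite[III.4.1]{kn}, a separated Noetherian algebraic space with a finite affine cover is affine. So $X_\sigma$ is affine.
\end{proof}

\begin{defn}
An {\bf ample model} of $D$ over an open subspace $U\subseteq X$ is a triple $(\pi:Y\to X,E,q)$ as follows: $Y$ is a projective $S$-scheme, $\pi$ is an isomorphism over $U$, $E$ is an effective Cartier divisor with support $\pi^{-1}(X\setminus U)$, and $q$ is a positive integer such that $q\pi^*D-E$ is ample.
\end{defn}

We use Keeler's form of Fujita's vanishing theorem \cite[Thm.~1.5]{keeler}. Let $Y$ be projective over a Noetherian ring, $A$ a very ample line bundle and $\F'$ a coherent sheaf on $Y$. Then there is $b_0$ such that
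\begin{equation}\label{fuj}
H^i(Y,\F'\otimes(bA+N))=0\quad\text{for all $i>0$, $b\geq b_0$ and all nef line bundles $N$.}
\end{equation}
After increasing $b_0$, these sheaves are also globally generated, by Castelnuovo--Mumford regularity.

\begin{prop}\label{acyc}
Let $(\pi:Y\to X,E,q)$ be an ample model of $D$ over $U$, and let $\I$ be the ideal of $X\setminus U$. Let $P$ be a nef real line bundle and $\F$ a coherent sheaf on $X$. There are an integer $k>0$ and a coherent subsheaf $\G\subseteq\I\F$, equal to $\F$ on $U$, such that for every integer $m\geq0$ and every rounding $L$ of $kqD+mP$:
\begin{itemize}
\item[(i)] $H^1(X,\G\otimes L)=0$;
\item[(ii)] $\G\otimes L$ is generated at every point of $U$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\F'$ be the quotient of $\pi^*\F$ by its subsheaf of sections supported on $E$. Then $\F'(-kE)$ is a subsheaf of $\F'$. For any given $n$ it lies in $\I^n\F'$ when $k\gg0$. So for $k\gg0$, Lemma \ref{cond} gives $\G\subseteq\I\F$, equal to $\F$ on $U$, with $\G\cong\pi_*(\F'(-kE))$.

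Take $A$ and $b_0$ as in \eqref{fuj} and set $H=q\pi^*D-E$. Choose $k$ so large that $kH-b_0A+\sum c_i\pi^*L_i$ is ample whenever all $|c_i|\leq1$. For $L$ as in the statement,
\[ \pi^*L-kE-b_0A=\Big(kH-b_0A+\sum c_i\pi^*L_i\Big)+m\pi^*P \]
with $|c_i|\leq1$, so this line bundle is nef. Therefore $\F'(-kE)\otimes\pi^*L$ is globally generated and has no $H^1$. Its direct image is $\G\otimes L$. Now (i) follows from the Leray spectral sequence, and (ii) holds because $\pi$ is an isomorphism over $U$.
\end{proof}

\section{Proof of Theorem \ref{main}}

In the next two lemmas, $S$ is the spectrum of a Noetherian local ring, possibly a field, with closed point $s$. The morphism $f:X\to S$ is proper, and $D$ is a real line bundle with $D_s$ nef.

Such a $D$ is nef on all fibers. Indeed, let $\pi:Y\to W$ be a Chow cover of a subvariety and let $H$ be ample on $Y$ with $\pi^*D+H$ rational. This class is ample on $Y_s$, hence on $Y$ \cite[III, 4.7.1]{ega}, and $H$ can be taken arbitrarily small.

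For a subvariety $W$, let $K$ be the function field of $f(W)$ and let $e=\dim W_K$. We say that $D$ is {\bf big on} $W$ if $D^e\cdot W_K>0$. This is automatic when $e=0$.

\begin{lemma}\label{kod}
If $D$ is big on $W$, then $D|_W$ has an ample model over a non-empty open subspace of $W$.
\end{lemma}

\begin{proof}
Let $\pi:Y\to W$ be a Chow cover, and let $U_0\neq\emptyset$ be an open subspace over which it is an isomorphism. Choose an effective Cartier divisor $T$ containing $Y\setminus\pi^{-1}(U_0)$. The class $\pi^*D$ is big on $Y_K$, and bigness is an open condition. So there are an ample real class $H$ and a rational $\varepsilon>0$ such that $\pi^*D-H-\varepsilon T$ is rational and big on $Y_K$.

For $q$ sufficiently divisible, $q(\pi^*D-H-\varepsilon T)$ has a non-zero section on $Y_K$. After multiplication by a non-zero function on $f(W)$, this section extends to $Y$. Let $E$ be the sum of its divisor and $q\varepsilon T$. Then $q\pi^*D-E=qH$, and $(\pi,E,q)$ is an ample model over $\pi(Y\setminus E)\subseteq U_0$.
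\end{proof}

\begin{lemma}\label{spec}
\begin{itemize}
\item[(i)] For every field extension $k'$ of $k(s)$, the null locus of $D$ on $X_{k'}$ is the inverse image of $\Null(D_s)$.
\item[(ii)] If $x\in X_s\setminus\Null(D_s)$, then $D$ is big on every subvariety $W\subseteq X$ containing $x$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $V\subseteq X_s$ be a subvariety of dimension $d$. The components of $V_{k'}$ have dimension $d$ and non-negative $D$-degree, and $D^d\cdot V$ is a positive combination of these degrees. So if $D^d\cdot V=0$, they all have degree zero.

Conversely, let $V'\subseteq X_{k'}$ be a subvariety of dimension $e\geq1$ with $D^e\cdot V'=0$, and let $V$ be the closure of its image in $X_s$. Suppose that $D$ is big on $V$, and take an ample model $(\pi:Y\to V,E,q)$ as in Lemma \ref{kod}. As $V'$ dominates $V$, it has a strict transform $V''\subseteq Y_{k'}$ not contained in $E_{k'}$. Then
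\[ q^eD^e\cdot V'\geq(q\pi^*D-E)^e\cdot V''>0, \]
a contradiction. Hence $V\subseteq\Null(D_s)$.

(ii) We may assume that $W\not\subseteq X_s$. Suppose that $D^e\cdot W_K=0$, so that $e\geq1$. Let $Y\to W$ be a Chow cover and $y\in Y$ a point over $x$. Let $R$ be a discrete valuation ring of the function field $K'$ of $Y$ dominating $\O_{Y,y}$ \cite[II, 7.1.7]{ega}, and let $k'$ be its residue field. The map $\Spec R\to W$ defines a section of $W\times_S\Spec R$, whose closed point $x'$ lies over $x$.

Choose an irreducible component of $W_{K'}$ containing the generic point of this section. As in (i), it has dimension $e$ and $D$-degree zero. Its closure $W'$ in $W\times_S\Spec R$, with the reduced structure, is proper and flat over $R$ and contains $x'$. The closed fiber of $W'$ therefore has pure dimension $e$ and $D$-degree zero. By nefness each of its components has degree zero. So $x'$ lies in the null locus on $X_{k'}$, and (i) gives $x\in\Null(D_s)$, a contradiction.
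\end{proof}

\begin{prop}\label{gen}
Let $X$ be proper over an affine Noetherian scheme $S$, let $D_s$ be nef and let $x\in X_s\setminus\Null(D_s)$. For every coherent sheaf $\F$ on $X$ there is $m_0$ such that $\F\otimes L$ is generated at $x$ for every rounding $L$ of $mD$ with $m\geq m_0$.
\end{prop}

\begin{proof}
By flat base change we may assume that $S$ is local with closed point $s$. Suppose that the assertion fails for $\F$. By the ascending chain condition on coherent subsheaves, we may replace $\F$ by a quotient and assume that the assertion holds for $\F/\G$ whenever $\G\neq0$.

Necessarily $x\in\Supp\F$. Let $W$ be an irreducible component of $\Supp\F$ through $x$, and let $\F_W\subseteq\F$ be the subsheaf annihilated by the ideal of $W$. At the generic point of $W$ the sheaf $\F$ has finite non-zero length, so $\F_W$ is a coherent $\O_W$-module with support $W$.

By Lemmas \ref{spec}(ii) and \ref{kod}, $D|_W$ has an ample model over some $U\neq\emptyset$. Apply Proposition \ref{acyc} on $W$ to $\F_W$, with $P=D|_W$. We obtain a non-zero subsheaf $\G\subseteq\I\F_W$, where $\I$ is the ideal of $W\setminus U$ in $W$.

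Let $L$ be a rounding of $mD$ with $m\gg0$. Then $(\F/\G)\otimes L$ is generated at $x$, and its sections lift to $\F\otimes L$ because $H^1(X,\G\otimes L)=0$. So near $x$ the sheaf $\F\otimes L$ is generated by its global sections together with $\G\otimes L$. If $x\in U$, then $\G\otimes L$ is itself generated at $x$. If $x\notin U$, then $\I$ vanishes at $x$, so $\G$ maps to zero in the fiber of $\F$ at $x$ and Nakayama's lemma applies. In both cases $\F\otimes L$ is generated at $x$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $D$ is ample at $x\in X_s$, and let $V\subseteq X_s$ be a subvariety of dimension $d\geq1$ through $x$. Then $D|_V$ is ample at $x$, hence at the generic point of $V$. By Lemmas \ref{desc} and \ref{cone}(iii), its pull-back to a Chow cover of $V$ is big. It is also nef, so $D^d\cdot V>0$. Thus $x\notin\Null(D_s)$.

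Conversely, let $x\in X_s\setminus\Null(D_s)$. We may assume that $S$ is affine. Write $D=\sum a_iL_i$. It suffices to show that, for some $m>0$, all roundings of $mD$ are ample at $x$.

Suppose that $S$ is Noetherian. By Proposition \ref{gen}, the hypothesis of Lemma \ref{crit} holds. A second application of Proposition \ref{gen}, to the ideal $\K$ of that lemma, gives the claim.

For general $S$ we use the approximation results of \cite[Chapter \emph{Limits of Algebraic Spaces}]{st}. The space $X$ is a directed limit of spaces $X_\lambda$ that are proper and of finite presentation over $S$, with closed immersions as transition maps. For large $\lambda$ the $L_i$ extend to $X_\lambda$, and $(X_\lambda)_s=X_s$ because these fibers are Noetherian. Ampleness at $x$ passes to closed subspaces, so we may assume that $X$ is of finite presentation.

Then $X$ and the $L_i$ are pulled back from a proper algebraic space $X_0$ over an affine scheme $S_0$ of finite type over $\ZZ$. Let $s_0$ and $x_0$ be the images of $s$ and $x$, and let $D_0$ be the class on $X_0$ with the same coefficients $a_i$. It is nef on the fiber over $s_0$, and $x_0$ is not in its null locus by Lemma \ref{spec}(i). By the Noetherian case, the roundings of $mD_0$ are ample at $x_0$ for $m\gg0$. As $X\to X_0$ is affine, their pull-backs are ample at $x$.
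\end{proof}

\begin{proof}[Proof of Corollary \ref{fam}]
By Theorem \ref{main} the union is $\B_+(D)$. It is therefore closed, and its complement is covered by affine schemes. Quasi-projectivity is Lemma \ref{cone}(ii). Compatibility with base change follows from Theorem \ref{main} and Lemma \ref{spec}(i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{proj}]
Null loci are closed by Theorem \ref{main}, so we can choose a nef $D$ whose null locus is minimal. For every nef $D'$ we have $\Null(D+D')\subseteq\Null(D)\cap\Null(D')$, hence $\Null(D)\subseteq\Null(D')$. The set in the statement is thus $X\setminus\Null(D)$, and Corollary \ref{fam} applies.
\end{proof}

\section{Classes that are not nef}

We now work over a field. Both parts of Theorem \ref{main2} come from the following statement.

\begin{prop}\label{abs}
Let $X$ be a proper algebraic space and let $D$ and $P$ be real line bundles on $X$. Let $V$ be an irreducible component of $\B_+(D)$, with dimension $d\geq0$ and generic point $\eta$. Suppose that $P^d\cdot V>0$ and that one of the following holds:
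\begin{itemize}
\item[(a)] $P$ is nef;
\item[(b)] $X$ is projective and $V\cap\B_-(P)=\emptyset$.
\end{itemize}
Then $D+tP$ is ample at $\eta$ for some $t>0$.
\end{prop}

\begin{proof}
In both cases $P|_V$ is nef and $\eta\notin\Null(P|_V)$. Applying Proposition \ref{gen} to a thickening of $V$, we get:
\begin{itemize}
\item[$(*)$] if $\T$ is a coherent sheaf supported in $V$, then $\T\otimes L$ is generated at $\eta$ for every rounding $L$ of $mP$ with $m\gg0$.
\end{itemize}

\emph{Case} (a). Let $U=X\setminus\B_+(D)$ and let $\I$ be the ideal of $\B_+(D)$. We first construct an ample model of $D$ over $U$. If $U$ is empty, take $Y$ empty. Otherwise $U$ is quasi-projective by Lemma \ref{cone}(ii). The refined Chow lemma \cite[I, Cor.~5.7.14]{rg}, applied to the schematic closure of $U$, gives a projective scheme $Y_0$ and a morphism $\pi_0:Y_0\to X$ that is an isomorphism over $U$. By Lemmas \ref{desc} and \ref{cone}(iii), we have $q_0\pi_0^*D=H+M$ with $q_0$ a positive integer, $H$ ample, and $M$ a line bundle generated on $\pi_0^{-1}(U)$.

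Let $\rho:Y\to Y_0$ be the blow-up of the product of the base ideal of $M$ and $\I\O_{Y_0}$. Let $E_1$ and $E_2$ be the Cartier divisors defined by the two factors. For a small rational $\varepsilon>0$, the class
\[ q_0\rho^*\pi_0^*D-(1+\varepsilon)E_1-\varepsilon E_2=\big(\rho^*H-\varepsilon(E_1+E_2)\big)+(\rho^*M-E_1) \]
is ample. Clearing denominators gives an ample model $(\pi_0\rho,E,q)$ over $U$.

Now let $\F$ be any coherent sheaf, and take $k$ and $\G\subseteq\I\F$ from Proposition \ref{acyc}. The sheaf $\F/\G$ is supported in $\B_+(D)$. As $V$ is a component of this set, the subsheaf $\T\subseteq\F/\G$ of sections supported in $V$ equals $\F/\G$ near $\eta$.

A rounding $L$ of $kqD+mP$ is the sum of a rounding of $mP$ and of a line bundle from a finite set independent of $m$. So by $(*)$, for $m\gg0$ the sheaf $\T\otimes L$ is generated at $\eta$, and hence so is $(\F/\G)\otimes L$. Its sections lift to $\F\otimes L$, and $\I$ vanishes at $\eta$. By Nakayama's lemma, $\F\otimes L$ is generated at $\eta$.

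Thus Lemma \ref{crit} applies. Taking $\F=\K$, we find $k,m>0$ such that all roundings of $kqD+mP$ are ample at $\eta$. This proves the assertion.

\emph{Case} (b). By Lemma \ref{cone}(iii), write $qD=H+M$ with $H$ ample and $\Bs|M|=\B_+(D)$. Let $\mathfrak b$ be the base ideal of $M$. Let $\T\subseteq\O_X/\mathfrak b$ be the subsheaf of sections supported in $V$; it equals $\O_X/\mathfrak b$ near $\eta$.

Choose a line bundle $A$ such that $A+\sum c_iL_i$ is ample whenever all $|c_i|\leq1$. Apply $(*)$ to $\T\otimes(M-A)$, fix a rounding $L$ of $mP$ with $m\gg0$, and put $Q=L-A$. Then $mP-Q$ is ample and $\T\otimes(M+Q)$ is generated at $\eta$. As $\T_\eta$ is cyclic, a single section generates it there. The image of the corresponding map
\[ \O_X(-M-Q)\longrightarrow\T\subseteq\O_X/\mathfrak b \]
is $\mathfrak c/\mathfrak b$ for an ideal $\mathfrak c\supseteq\mathfrak b$. Thus $\mathfrak c=\O_X$ near $\eta$ and $\mathfrak c=\mathfrak b$ outside $V$.

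Choose a rational class $G$ so close to $mP+\frac12H$ that $G-mP$ and $H'=mP+H-G$ are ample. Then $G-Q$ is ample, and $\B(G)\subseteq\B_-(P)$ is disjoint from $V$. For $j$ sufficiently divisible, the base ideal $\mathfrak a$ of $jG$ is therefore trivial near $V$. Let $\rho:Y\to X$ be the blow-up of $\mathfrak a\mathfrak c$, and write $\mathfrak a\O_Y=\O_Y(-E_{\mathfrak a})$ and $\mathfrak c\O_Y=\O_Y(-E_{\mathfrak c})$. We claim that
\[ R=(\rho^*M-E_{\mathfrak c})+\big(\rho^*G-\tfrac1jE_{\mathfrak a}\big) \]
is nef. Its second summand is semiample. Let $C\subseteq Y$ be an integral curve, put $g=\rho|_C$, and consider the maps
\[ g^*\mathfrak b\longrightarrow g^*\mathfrak c\longrightarrow\O_Y(-E_{\mathfrak c})|_C, \]
the second of which is surjective.

If the composition is non-zero, then $(\rho^*M-E_{\mathfrak c})|_C$ has a non-zero section, because $\mathfrak b\otimes M$ is globally generated. So $R\cdot C\geq0$.

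If the composition is zero, then the line bundle $\O_Y(-E_{\mathfrak c})|_C$ is a quotient of $g^*(\mathfrak c/\mathfrak b)$. This forces $g(C)\subseteq V$, so $C$ is disjoint from $E_{\mathfrak a}$. It also shows that $\O_Y(-E_{\mathfrak c})|_C$ is a quotient of $g^*\O_X(-M-Q)$, hence isomorphic to it. So $R\cdot C=\rho^*(G-Q)\cdot C\geq0$, and the claim is proved.

For small $\varepsilon>0$ we can now write
\[ \rho^*(qD+mP)=\Big(R+\rho^*H'-\varepsilon(E_{\mathfrak a}+E_{\mathfrak c})\Big)+(1+\varepsilon)E_{\mathfrak c}+\big(\tfrac1j+\varepsilon\big)E_{\mathfrak a}, \]
where the first summand is ample. Both $\mathfrak a$ and $\mathfrak c$ are trivial near $\eta$. By Lemmas \ref{cone}(i) and \ref{desc}, $qD+mP$ is ample at $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $V$ be an irreducible component of $\B_+(D)$, with dimension $d$ and generic point $\eta$. If $d=0$, Proposition \ref{abs} with $P=0$ shows that $D$ is ample at $\eta$, which is absurd. So $d\geq1$.

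Let $P=\mu^*D-N$ be a part of $D$ along $V$. Suppose that $P$ is nef, or that $X$ is projective and $V'\cap\B_-(P)=\emptyset$. Then $P|_{V'}$ is nef, so $P^d\cdot V'\geq0$. Suppose that this number is positive. Since $\mu$ is an isomorphism over a neighborhood of $\eta$, Lemma \ref{desc} shows that $V'$ is an irreducible component of $\B_+(\mu^*D)$. By Proposition \ref{abs}, $\mu^*D+tP$ is ample at the generic point of $V'$ for some $t>0$. By Lemma \ref{cone}(i), so is
\[ \mu^*D+tP+tN=(1+t)\mu^*D. \]
This is a contradiction, so $P^d\cdot V'=0$. We have proved (ii) and the first assertion of (i).

It remains to see that $\|D^d\cdot V\|>0$ for every subvariety $V\not\subseteq\B_+(D)$ of dimension $d\geq1$. Write $D=\sum c_iM_i$ with $c_i>0$ and with line bundles $M_i$ ample at the generic point of $V$. After taking multiples, we may assume that each $|M_i|$ defines an immersion near that point. Let $\mu$ be the blow-up of the product of their base ideals, and let $E_i$ be the resulting Cartier divisors. Then $P=\sum c_i(\mu^*M_i-E_i)$ is a nef part of $D$ along $V$, and
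\[ P^d\cdot V'\geq c_1^d(\mu^*M_1-E_1)^d\cdot V'>0. \qedhere \]
\end{proof}

\begin{rem}\label{ex}
The last assertion of Theorem \ref{main2}(ii) can fail as soon as $V$ meets $\B_-(D)$ in one point. Blow up a point of $\mathbb P^2$ and then a point of the exceptional curve. Let $C_1$ and $C_2$ be the exceptional curves, of self-intersection $-2$ and $-1$, and let $h$ be the pull-back of a line. The expression $D=h+C_1$ is a Zariski decomposition, so $\B_-(D)=C_1$ and $\B_+(D)=C_1\cup C_2$. However $D\cdot C_2=1$.
\end{rem}

\end{document}
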